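# A short proof of the Tong–Li theorems on weighted Birkhoff averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong and Li proved upper and lower bounds for the convergence rate of weighted Birkhoff averages along almost every toral rotation, in discrete and continuous time. We give a short, self-contained proof of both of their main theorems. All the upper bounds come from one inequality, obtained by integrating over the rotation vector. The lower bounds come from adding one harmonic to a trigonometric polynomial and applying Baire's theorem. The proof also removes hypotheses from the lower bounds, and it gives matching exponents in every dimension for the polynomial and logarithmic classes.

## 1. Setting and known results

Write $e(x)=\exp(2\pi ix)$, and let $|\cdot|$ be the maximum norm of a vector.

A *weight* is a continuous function $w\ge0$ on $\mathbb R$ that vanishes outside $[0,1]$ and has integral $1$. Smoothness of $w$ always means smoothness on $\mathbb R$. For $\beta>1$, the class $\mathcal W_\beta$ consists of the $C^\infty$ weights such that $\|w^{(p)}\|_1\le (Cp^\beta)^p$ for some $C$ and all $p\ge1$.

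Let $D:[1,\infty)\to(0,\infty)$ increase to infinity. The class $\mathcal R_D^l$ consists of the continuous $f:\mathbb T^d\to\mathbb R^l$ with
$$\|f\|_A:=\sum_{k\in\mathbb Z^d}|\hat f(k)|<\infty,\qquad |\hat f(k)|\le \frac1{D(|k|)}\quad(k\neq0).$$

Fix $\rho\in\mathbb R^d$. We treat discrete and continuous time together, with the following notation.

| | discrete time | continuous time |
|---|---|---|
| probability measure $\mu_N$ on $[0,N]$ | mass $w(n/N)/A_N$ at $n\in\mathbb Z$ | $N^{-1}w(t/N)\,dt$ |
| small divisor $\delta(k)=\delta_\rho(k)$ | $\operatorname{dist}(k\cdot\rho,\mathbb Z)$ | $\lvert k\cdot\rho\rvert$ |
| exponent $s$ | $d$ | $d-1$ |

In discrete time $N$ is an integer and $A_N=\sum_n w(n/N)\sim N$. We always take $N$ so large that $A_N\ge N/4$. In continuous time $N$ is real. The error of the weighted average is
$$E_Nf(\theta)=\int f(\theta+t\rho)\,d\mu_N(t)-\int_{\mathbb T^d}f .$$

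Accelerating these averages by weights goes back to Haselgrove [7]; see also [8, 9]. For smooth weights, polynomial rates were proved in [2, 3, 6] and stretched-exponential rates in [10, 11]. Colzani, Gariboldi and Monguzzi [1] studied rates for general summation kernels.

For the classes $\mathcal R^l_D$, the best results, and the only proof of them that I know, are due to Tong and Li [12]. They write $\widetilde\Delta$ for $D$ and use the growth condition
$$D(x)\le\exp(x^\zeta)\ \text{ for all large }x,\text{ for some }0<\zeta<1/\beta. \tag{G}$$

**Main Theorem I** ([12, Theorem 3.1]). *Let $s=1$ and $w\in\mathcal W_\beta$. Assume (G), and that $D(x)\ge x^\varepsilon$ for some $\varepsilon>0$ and all large $x$. For almost every $\rho$, the inequality $|E_Nf(\theta)|\ge 1/(4D(N))$ holds along a sequence $N\to\infty$:*

- *(I) for some $f\in\mathcal R_D^1$, at each $\theta$ in a dense set containing $0$;*
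- *(II) for some $f\in\mathcal R_D^2$, at all $\theta$ simultaneously;*
- *(III) at any given $\theta$, for some $f\in\mathcal R^1_D$ depending on $\theta$.*

Corollary 3.1 of [12] extends (I) to $s>1$, on dense cylinders of initial points.

**Main Theorem II** ([12, Theorem 3.2]). *Let $w\in\mathcal W_\beta$. For almost every $\rho$ and all $f\in\mathcal R_D^l$, the following bounds hold.*

| row | $D(x)$ | setting | bound for $\lVert E_Nf\rVert_\infty$ |
|---|---|---|---|
| 1 | $\sim x^\ell$, $\ell>d$ | $s\ge1$ | $O(N^{-r})$ for $1<r<\ell/s$ |
| 2 | $\sim x^\ell$, $\ell>1$ | $s=0$, every $\rho\ne0$ | $o(\exp(-N^\xi))$ for $0<\xi<1/\beta$ |
| 3 | $\sim x^\ell\log^\eta x$, $\ell\ge2$, $\eta>2\ell+1$ | continuous, $d=2$ | $O(N^{-\ell})$ |
| 4 | faster than every power | any | $O(N^{-r})$ for all $r$ |
| 5 | $\sim\exp(\log^\lambda x)$, $\lambda>1$ | any | $O(\exp(-c\log^\lambda N))$ for some $c\in(0,1)$ |
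| 6 | $\sim\exp(x^\alpha)$, $\alpha>0$ | any | $o(\exp(-N^\xi))$ for $0<\xi<\frac{\alpha}{\alpha\beta+d}$ |

*For $s\ge1$ there are lower bounds of order $1/D(N)$, in the sense of Main Theorem I. These hold for all $\ell>0$ and $\eta\in\mathbb R$ in rows 1 and 3, and under (G) in rows 4–6. In discrete time, both bounds in row 1 hold for every weight $w\in C^M$ with $M\ge\max(\ell,2)$.*

## 2. Results

We write $D\gtrsim g$ if $g/D$ is bounded on $[1,\infty)$.

**Theorem A.** *For almost every $\rho$, the following hold uniformly in $f\in\mathcal R_D^l$.*

1. *Let $s\ge1$, $r>1$, $w\in C^{\lceil r\rceil}$, and $D\gtrsim x^{sr}\log^\eta x$ with $\eta>r$. Then $\|E_Nf\|_\infty=O(N^{-r})$.*
2. *Let $s\ge1$, $w\in\mathcal W_\beta$, and $D\gtrsim\exp(\log^\lambda x)$ with $\lambda>1$. Then $\|E_Nf\|_\infty=O(\exp(-c\log^\lambda N))$ for every $c<s^{-\lambda}$.*
3. *Let $s\ge1$, $w\in\mathcal W_\beta$, and $D\gtrsim\exp(x^\alpha)$ with $\alpha>0$. Then $\|E_Nf\|_\infty=o(\exp(-N^\xi))$ for $0<\xi<\alpha/(\alpha\beta+s)$.*
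4. *Let $s=0$ and $w\in\mathcal W_\beta$. Then $\|E_Nf\|_\infty=O(\exp(-cN^{1/\beta}))$ for some $c>0$. This holds for every $D$ and every $\rho\ne0$.*

We give $\mathcal R_D^l$ the metric defined by $\|\cdot\|_A$.

**Theorem B.** *Let $s\ge1$. For almost every $\rho$ there are integers $R_j\to\infty$ and $N_j$, with $R_j^s=o(N_j)$, such that the following hold for every weight $w$ and every $D$. Put $a_j=1/D(R_j)$.*

*(a) Let $\Xi\subset\mathbb T^d$ be countable. For a residual set of $f\in\mathcal R_D^1$, each $\theta\in\Xi$ satisfies $|E_{N_j}f(\theta)|>a_j$ for infinitely many $j$.*

*(b) There are $f\in\mathcal R_D^2$ and $c>0$ such that $\min_\theta|E_{N_j}f(\theta)|>ca_j$ for infinitely many $j$. If $w\in\mathcal W_\beta$ and (G) holds, this is true with $c=1$ for a residual set of $f$.*

Since $D$ is increasing, for large $j$ we have
$$a_j\ge \frac1{D(N_j^{1/s})}\ge \frac1{D(N_j)}. \tag{1}$$
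Section 6 checks that Theorems A and B contain every assertion of Main Theorems I and II.

### What is new

The main contribution is the simpler proof.

For the upper bounds, [12] uses Poisson summation and then a different argument for each group of cases:

- separation of residues and dyadic shells in discrete time;
- a lattice-point count after Salamon, with Abel summation, in continuous time;
- an earlier theorem for the $C^\infty$ class;
- two tuned frequency cutoffs, with tail asymptotics, for the last two classes.

Here all of these are replaced by the single inequality (6), and each rate is a choice of its parameter $r$. We use no Diophantine condition and no decomposition of the frequencies.

For the lower bounds, [12] builds a lacunary series from continued fractions, subject to four inductive conditions. It then estimates the earlier, current and later terms, with further arguments for flows and for $C^M$ weights. Here we add one harmonic to a polynomial, so there are no later terms. In the scalar case, a choice of sign also removes the need to estimate the earlier terms.

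Beyond elementary Fourier series, we use only the theorems of Tonelli and Baire and Lebesgue's density theorem.

The statements also improve on [12] in three ways.

- The lower bound $1/D(N)$ becomes $1/D(N^{1/s})$. It now matches the upper bounds in rows 1 and 5 for every $s\ge1$ (Corollary C).
- The lower bounds need no smoothness of $w$ and no growth condition on $D$, except to fix the constant in (b). Remark 3.2 of [12] announces a removal of (G) as future work.
- In row 3, the condition $\eta>2\ell+1$ becomes $\eta>\ell$. In row 6 for flows, $d$ becomes $d-1$.

The observables in [12] are explicit series, whereas ours come from Baire's theorem. As in [12], the upper and lower Gevrey exponents do not match.

### Sources of the ideas

The ingredients are classical. Integration over the rotation vector appears in [7, 1]. The truncation in Lemma 2 is the device of the three-series theorem, which is applied to toral translations in [5]. Baire category was used to produce slow ergodic convergence in [4]. Lemma 3 is Khintchine's theorem that badly approximable vectors form a null set, with its folklore density proof. Letting the number of derivatives depend on $N$ comes from [10, 11]. The pair $(\cos,\sin)$ in Theorem B(b) comes from [12], where B. Fayad is thanked for insights on that case.

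## 3. The multiplier

Put $m_N(k)=\int e(t\,k\cdot\rho)\,d\mu_N(t)$. Then
$$E_Nf(\theta)=\sum_{k\ne0}m_N(k)\hat f(k)e(k\cdot\theta). \tag{2}$$
The measure $\mu_N$ is a probability measure on $[0,N]$, carried by the integers in discrete time. Hence
$$|m_N(k)|\le1,\qquad |m_N(k)-1|\le2\pi N\delta(k). \tag{3}$$
Outside a countable union of hyperplanes of vectors $\rho$, we have $\delta(k)>0$ for all $k\ne0$. We discard this null set.

**Lemma 1.** *Let $r>0$, $p=\lceil r\rceil$ and $w\in C^p$. Put $L_r=\|w^{(p)}\|_1^{1/p}$. Then, for $k\neq0$,*
$$|m_N(k)|\le\Big(\frac{L_r}{N\delta(k)}\Big)^r .$$

*Proof.* By (3), $|m_N|\le|m_N|^{r/p}$, so it suffices to treat $r=p$. Put $x=k\cdot\rho$. In continuous time, integrate $m_N(k)=\int w(y)e(Nxy)\,dy$ by parts $p$ times.

In discrete time, let $\nabla g(y)=g(y)-g(y-1/N)$. Shifting the index of summation $p$ times gives
$$(1-e(x))^p\sum_{n\in\mathbb Z} w(n/N)e(nx)=\sum_{n\in\mathbb Z}(\nabla^pw)(n/N)\,e(nx).$$
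For compactly supported $g\in C^1$, we have $\sum_n|\nabla g(n/N)|\le\|g'\|_1$ and $\|\nabla g\|_1\le\|g'\|_1/N$. So the right side has modulus at most $N^{1-p}\|w^{(p)}\|_1$. Now use $|1-e(x)|\ge4\delta(k)$ and $A_N\ge N/4$. ∎

If $w\in\mathcal W_\beta$, then $L_r=O(r^\beta)$ for $r\ge2$. To choose $r$, we use the following identity, valid for fixed $K,\gamma>0$:
$$r=\Big(\frac N{2K}\Big)^{1/\gamma}\quad\Longrightarrow\quad\Big(\frac{Kr^\gamma}{N}\Big)^r=2^{-r}=\exp(-cN^{1/\gamma}). \tag{4}$$
Here $c=c(K,\gamma)>0$, and $r\ge2$ for large $N$. In particular, for $w\in\mathcal W_\beta$ and each fixed $k\ne0$, there is $c_k>0$ such that
$$|m_N(k)|\le\exp(-c_kN^{1/\beta})\quad\text{for large }N. \tag{5}$$

## 4. Upper bounds

For $\kappa>1$, put $\Delta(x)=x^s\log^\kappa(2x)$ if $s\ge1$, and $\Delta\equiv1$ if $s=0$.

**Lemma 2.** *For almost every $\rho$ (for every $\rho\neq0$ if $s=0$), and for all $r,\kappa>1$,*
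$$S_r:=\Big(\sum_{k\ne0}\big(\Delta(|k|)\,\delta(k)\big)^{-r}\Big)^{1/r}<\infty .$$

*Proof.* If $s=0$, then $d=1$ and $\delta(k)=|k||\rho|$, so the claim is clear. Let $s\ge1$. By monotonicity it suffices to treat rational $r$ and $\kappa$, so we may fix them. For $b>0$,
$$\int_{\mathbb R}\min\{1,(b/|x|)^r\}\,dx=C_rb,\qquad C_r=\frac{2r}{r-1}.$$

Let $Q$ be a unit cube with sides parallel to the axes. Given $k\neq0$, choose $i$ with $|k_i|=|k|$. Integrate over $Q$ first in $\rho_i$, substituting $x=k\cdot\rho$. In discrete time, $x$ is uniformly distributed modulo $1$. In continuous time, the substitution gains a factor $1/|k|$. With $b=1/\Delta(|k|)$, both cases give
$$\int_Q\min\big\{1,(\Delta(|k|)\delta_\rho(k))^{-r}\big\}\,d\rho\le\frac{C_r}{|k|^d\log^\kappa(2|k|)}.$$

The right side is summable over $\mathbb Z^d\setminus\{0\}$. By Tonelli's theorem, the sum of the integrands converges for almost every $\rho$. For such $\rho$ only finitely many terms equal $1$. Since every $\delta(k)$ is positive, the series still converges when the minimum is removed. ∎

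**Proof of Theorem A.** By (2) and Lemma 1,
$$\|E_Nf\|_\infty\le\Big(\frac{L_r}N\Big)^r\sum_{k\ne0}\frac{\Delta(|k|)^r}{D(|k|)}\,\big(\Delta(|k|)\delta(k)\big)^{-r}.$$
Therefore, whenever $r>1$ and $w\in C^{\lceil r\rceil}$,
$$\boxed{\ \|E_Nf\|_\infty\le\Big(\frac{L_rS_r}{N}\Big)^r\,\sup_{x\ge1}\frac{\Delta(x)^r}{D(x)}\ } \tag{6}$$

*Part 1.* Take $\kappa=\eta/r$. The supremum in (6) is then finite.

In the other parts $w\in\mathcal W_\beta$. Take $\kappa=2$. Fix $\tau>s$ if $s\geq1$, and put $\tau=0$ if $s=0$, so that $\Delta(x)=O(x^\tau)$. Since $\ell^r$ norms decrease in $r$, we have $S_r\le S_2$ for $r\ge2$. Thus there is $K$, independent of $r$, $N$ and $f$, such that
$$\|E_Nf\|_\infty\le\Big(\frac{Kr^\beta}{N}\Big)^r\sup_{x\ge1}\frac{x^{\tau r}}{D(x)}\qquad(r\ge2). \tag{7}$$

*Part 2.* Put $u=(\log N)/\tau$ and $r=\lambda u^{\lambda-1}/\tau$. Then $r\to\infty$ and $r\log r=o(u^\lambda)$. The concave function $v\mapsto\tau rv-v^\lambda$ on $[0,\infty)$ is largest at $v=u$. Setting $v=\log x$ shows that the supremum in (7) is $O(N^r\exp(-u^\lambda))$. Hence
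$$\|E_Nf\|_\infty\le C(Kr^\beta)^r\exp(-u^\lambda)=\exp\big(-(\tau^{-\lambda}+o(1))\log^\lambda N\big).$$
Choose $\tau$ so close to $s$ that $\tau^{-\lambda}>c$.

*Part 3.* For $y,q>0$ we have $y^q\exp(-y)\le q^q$. Taking $y=x^\alpha$ and $q=\tau r/\alpha$, we get from (7)
$$\|E_Nf\|_\infty\le C\Big(\frac{K'r^{\beta+\tau/\alpha}}{N}\Big)^r,\qquad K'=K(\tau/\alpha)^{\tau/\alpha}.$$
By (4), the error is $O(\exp(-cN^{\alpha/(\alpha\beta+\tau)}))$. Choose $\tau$ so close to $s$ that $\alpha/(\alpha\beta+\tau)>\xi$.

*Part 4.* Here $\tau=0$, so the supremum in (7) is $1/D(1)$. Apply (4) with $\gamma=\beta$. ∎

## 5. Lower bounds

**Lemma 3.** *Let $s\ge1$. For almost every $\rho$, $\inf_{k\ne0}|k|^s\delta_\rho(k)=0$.*

*Proof.* Fix $\varepsilon>0$ and consider the closed set
$$B=\{\rho:\ \delta_\rho(k)\ge\varepsilon|k|^{-s}\text{ for all }k\ne0\}.$$
It suffices to show that $B$ is null. By Lebesgue's density theorem, it is enough to show that no $\rho\in B$ is a density point of $B$.

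The $(R+1)^d$ points $k\cdot\rho$ with $k\in\{0,\dots,R\}^d$ lie on the circle $\mathbb R/\mathbb Z$ in discrete time, and in an interval of length $d|\rho|R$ in continuous time. Subtracting the closest two gives $k$ with $0<|k|\le R$ and $\delta_\rho(k)\le CR^{-s}$, where $C=\max(1,d|\rho|)$. All $\delta_\rho(k)$ are positive, so letting $R\to\infty$ gives infinitely many $k$ with $\delta_\rho(k)\le C|k|^{-s}$.

For such a $k$, put $h=|k|^{-s-1}$. Moving a coordinate $\rho_i$ with $|k_i|=|k|$ by at most $Ch$ produces $\rho'$ with $\delta_{\rho'}(k)=0$. The open cube of radius $\varepsilon h/d$ about $\rho'$ misses $B$. It fills a fixed proportion of the cube of radius $(C+\varepsilon/d)h$ about $\rho$. Since $h$ can be arbitrarily small, $\rho$ is not a density point. ∎

**Proof of Theorem B.** The infimum in Lemma 3 is not attained. So there are $k_j$ with
$$R_j:=|k_j|\to\infty,\qquad \varepsilon_j:=R_j^s\,\delta(k_j)\to0.$$
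Put $N_j=\lceil\varepsilon_j^{-1/2}\rceil R_j^s$. Then $R_j^s=o(N_j)$ and $N_j\delta(k_j)\to0$. By (3), for every weight,
$$m_{N_j}(k_j)\to1. \tag{8}$$

The class $\mathcal R_D^l$ is a closed subset of a Banach space, so Baire's theorem applies to it. The trigonometric polynomials in it are dense, by truncation of the Fourier series. By (2) and (3), $\|E_Nf\|_\infty\le\|f\|_A$, so the sets $U_n$ and $V_n$ below are open.

*Part (a).* For $\theta\in\Xi$, let
$$U_n(\theta)=\{f\in\mathcal R_D^1:\ |E_{N_j}f(\theta)|>a_j\text{ for some }j\ge n\}.$$
Let $P\in\mathcal R_D^1$ be a trigonometric polynomial, and put
$$h_j(x)=2a_j\cos\big(2\pi k_j\cdot(x-\theta)\big).$$
For large $j$ the frequencies $\pm k_j$ do not occur in $P$, so $P\pm h_j\in\mathcal R^1_D$. Also $\|h_j\|_A=2a_j\to0$. By (8), for large $j$,
$$\max_\pm|E_{N_j}(P\pm h_j)(\theta)|\ \ge\ |E_{N_j}h_j(\theta)|\ =\ 2a_j\,|\operatorname{Re}m_{N_j}(k_j)|\ >\ a_j .$$
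So one of $P\pm h_j$ lies in $U_n(\theta)$, and $U_n(\theta)$ is dense. The intersection over all $n$ and all $\theta\in\Xi$ is the required residual set.

*Part (b).* For $k\neq0$, put
$$g_k(x)=\frac{2}{D(|k|)}\big(\cos 2\pi k\cdot x,\ \sin2\pi k\cdot x\big)\in\mathcal R_D^2 .$$
The components of $E_Ng_k(\theta)$ are the real and imaginary parts of $2m_N(k)e(k\cdot\theta)/D(|k|)$. Hence
$$\min_\theta|E_Ng_k(\theta)|\ge\frac{\sqrt2\,|m_N(k)|}{D(|k|)}. \tag{9}$$
If some $k\ne0$ has $\limsup_j|m_{N_j}(k)|/a_j>0$, then $f=g_k$ works for some $c>0$.

Otherwise $m_{N_j}(k)=o(a_j)$ for every $k\ne0$. This is always the case when $w\in\mathcal W_\beta$ and (G) holds, by (5) and the bound $a_j\ge\exp(-N_j^\zeta)$ from (1). Let
$$V_n=\{f\in\mathcal R_D^2:\ \min_\theta|E_{N_j}f(\theta)|>a_j\text{ for some }j\ge n\}.$$
Every trigonometric polynomial $P\in\mathcal R_D^2$ now satisfies $\|E_{N_j}P\|_\infty=o(a_j)$. So (8) and (9) give
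$$\min_\theta|E_{N_j}(P+g_{k_j})(\theta)|\ge(\sqrt2-o(1))\,a_j .$$
As in (a), $P+g_{k_j}$ lies in $\mathcal R^2_D$ for large $j$ and tends to $P$. Thus each $V_n$ is dense, and every $f$ in the residual set $\bigcap_nV_n$ works with $c=1$. ∎

## 6. The Tong–Li theorems, and sharpness

**Main Theorem I.** By (1), Theorem B gives all three parts, with constant $1$ in place of $1/4$.

- For (I), use B(a) with $\Xi=\mathbb Q^d/\mathbb Z^d$.
- For (II), use B(b).
- For (III), use B(a) with $\Xi=\{\theta\}$.

Larger values of $l$ are obtained by appending zero components.

**Corollary 3.1 of [12].** Apply the case $s=1$ to the first coordinate in discrete time, or to the first two in continuous time. Regard $f$ as a function on $\mathbb T^d$ independent of the other coordinates. This preserves the class and the error, so the lower bound holds on cylinders, at times independent of the other coordinates. The exceptional set of $\rho$ remains null.

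**Main Theorem II, upper bounds.** First let $s\ge1$.

- Rows 1 and 4 follow from A(1), since $x^\ell\gtrsim x^{sr}\log^{2r}x$ when $r<\ell/s$. In row 1 it is enough that $w\in C^M$ with $M\ge\ell$, because then $\lceil r\rceil\le M$.
- Row 3 is A(1) with $s=1$ and $r=\ell$.
- Row 5 follows from A(2).
- Row 6 follows from A(3), since $s\le d$.

For $s=0$, A(4) gives rows 2, 4, 5 and 6. For row 6, note that $\alpha/(\alpha\beta+1)<1/\beta$.

**Main Theorem II, lower bounds.** These follow from Theorem B and (1), which hold for every $D$ and every weight. If $D\sim x^\ell$, then $a_jN_j^{\ell/s}\to\infty$. The constant $c$ in B(b) is then absorbed, so the bound $1/(4D(N))$ also holds for $C^M$ weights.

This completes the proof of both main theorems of [12]. Finally, the two bounds determine the exact range of exponents in two of the classes.

**Corollary C.** *Let $s\ge1$ and $w\in\mathcal W_\beta$. For almost every $\rho$, the following hold.*

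1. *Let $D\sim x^\ell$ with $\ell>s$. Then $\|E_Nf\|_\infty=O(N^{-r})$ for all $f\in\mathcal R_D^l$ if and only if $r<\ell/s$.*
2. *Let $D\sim\exp(\log^\lambda x)$ with $\lambda>1$. Then $\|E_Nf\|_\infty=O(\exp(-c\log^\lambda N))$ for all $f\in\mathcal R_D^l$ if and only if $c<s^{-\lambda}$.*

*Proof.* Sufficiency is A(1) and A(2). In both cases, $R_j=o(N_j^{1/s})$ implies $a_jD(N_j^{1/s})\to\infty$. By B(a), some $f$ therefore has an error that is not $O(1/D(N^{1/s}))$. This excludes $r\ge\ell/s$ and $c\ge s^{-\lambda}$, respectively. ∎

## References

1. L. Colzani, B. Gariboldi, A. Monguzzi, *Summability and speed of convergence in an ergodic theorem*, J. Math. Anal. Appl. 536 (2024), 128190.
2. S. Das, Y. Saiki, E. Sander, J. A. Yorke, *Quantitative quasiperiodicity*, Nonlinearity 30 (2017), 4111–4140.
3. S. Das, J. A. Yorke, *Super convergence of ergodic averages for quasiperiodic orbits*, Nonlinearity 31 (2018), 491–501.
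4. A. del Junco, J. Rosenblatt, *Counterexamples in ergodic theory and number theory*, Math. Ann. 245 (1979), 185–197.
5. D. Dolgopyat, B. Fayad, *Deviations of ergodic sums for toral translations I: Convex bodies*, arXiv:1206.4853.
6. N. Duignan, J. D. Meiss, *Distinguishing between regular and chaotic orbits of flows by the weighted Birkhoff average*, Physica D 449 (2023), 133749.
7. C. B. Haselgrove, *A method for numerical integration*, Math. Comp. 15 (1961), 323–337.
8. H. Niederreiter, *Application of Diophantine approximations to numerical integration*, in Diophantine Approximation and Its Applications, Academic Press, 1973, 129–199.
9. M. Sugihara, K. Murota, *A note on Haselgrove's method for numerical integration*, Math. Comp. 39 (1982), 549–554.
10. Z. Tong, Y. Li, *Exponential convergence of the weighted Birkhoff average*, J. Math. Pures Appl. 188 (2024), 470–492.
11. Z. Tong, Y. Li, *Weighted Birkhoff averages: Deterministic and probabilistic perspectives*, arXiv:2505.03210.
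12. Z. Tong, Y. Li, *Optimal rates of uniform convergence for weighted Birkhoff averages via almost all rotations*, arXiv:2607.06907.
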